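\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
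\newtheorem{introassumption}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[Inverse Scattering with Arbitrary Edge Lengths]{The Inverse Scattering Problem for Metric Graphs\\ with Arbitrary Edge Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for almost all local boundary conditions one reflection amplitude determines a finite connected noncompact metric graph, whatever the lengths of its edges. There is exactly one exception, and it requires parallel edges of equal length. This removes from the uniqueness theorem of Kostrykin and Schrader both the rational independence of the lengths and the absence of tadpoles. The same amplitude leaves only finitely many gauge classes of boundary conditions, and only one among generic real boundary conditions. We also characterize the graphs on which the full scattering matrix determines generic boundary conditions. The main tool is the eigenvector divisor on the curve of poles of the scattering matrix.
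\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kac's question whether one can hear the shape of a drum \cite{Kac} has a counterpart for open systems: does the scattering matrix determine the scatterer? For Laplace operators on noncompact metric graphs the unknowns are the graph, the lengths of its edges, and the boundary conditions at its vertices. Without restrictions the answer is no \cite{KuSt}, and new counterexamples continue to appear \cite{BSS}, \cite{PiPi}, \cite{FLS}. One therefore looks for uniqueness in a generic situation. The results relevant here fall into three groups; see \cite{Ku} for a general account.

Rationally independent lengths: Gutkin and Smilansky \cite{GS} and Kurasov and Nowaczyk \cite{KuNo} recovered a compact graph from its spectrum. Kostrykin and Schrader \cite[Theorem~1]{KS} proved that for Haar almost all local boundary conditions one reflection amplitude determines the interior of a connected graph without tadpoles. A related result for the spectral shift function is given in \cite{KPS}. It was suggested in \cite{KS} that it should be enough to exclude integer relations among the lengths whose coefficients are below a bound depending on the graph.

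Rationally dependent lengths: Nowaczyk \cite{No} found conditions under which some dependences are harmless in the inverse spectral problem for simple graphs. Equilateral graphs and trees with standard conditions and one external edge are studied in \cite{MP} and \cite{BLP}. In this setting uniqueness fails even for trees \cite{PiPi}.

Boundary conditions on a known graph: couplings of $\delta$ type are recovered from scattering data in \cite{CKS}. General couplings are the subject of \cite[Theorem~2]{KS}, again for rationally independent lengths.

In the present work we drop the hypothesis on the lengths altogether. For generic boundary conditions we determine exactly which metric graphs can share a reflection amplitude. We know of no earlier result of this kind for general graphs. We also treat the recovery of the boundary conditions for arbitrary lengths, and find that \cite[Theorem~2]{KS} needs an additional topological hypothesis.

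The proof in \cite{KS} reads the graph off from the set of lengths of walks. For an equilateral graph this set carries almost no information. We instead regard the reflection amplitude as a rational function of two variables and study its curve of poles. A boundary condition is encoded by a divisor on this curve, while the amplitude gives only the sum of this divisor and the divisor of the transposed condition. The description of a matrix by its eigenvector divisor is classical \cite{vMM}, \cite{BNR}. So is the splitting of a divisor into conjugate halves in the theory of Hermitian determinantal representations \cite{Vi}, \cite{PV}. From control theory we borrow the Hautus test and the invariance of uncontrollable modes under feedback \cite{Kai}. The new step is to show that a coincidence of reflection amplitudes survives isospectral deformations of the boundary condition at the observed vertex. By repeating such deformations we isolate an arbitrary trail of one graph and locate it in the other. The argument proves uniqueness but, unlike that of \cite{KS}, gives no reconstruction algorithm.

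The paper is organized as follows. Section~\ref{sec:main} contains the terminology and the results. In Section~\ref{sec:rational} we pass to integer lengths and to an algebraic setting. Section~\ref{sec:curve} is devoted to the curve and the divisor. The deformation argument is given in Section~\ref{sec:deform} and iterated in Section~\ref{sec:routes}. Sections~\ref{sec:proof1} and~\ref{sec:proof2} complete the proofs.

\section{Main Results}\label{sec:main}

A metric graph $\cG$ has a finite set $V$ of vertices, a finite set $\cI$ of internal edges, which are intervals of lengths $a_i>0$, and a finite set $\cE$ of external edges, which are half-lines. An internal edge has two \emph{ends}. An external edge has one end, which we denote by the same letter as the edge. Every end lies at a vertex, and $\deg(v)$ is the number of ends at $v$. Parallel edges and tadpoles (edges with both ends at one vertex) are allowed. An \emph{isomorphism} consists of bijections of vertices, internal edges, and external edges that preserve incidence and lengths. Orientations are ignored. Our only standing hypothesis is the following.

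\begin{introassumption}\label{ass}
The graph is connected and $\cE\neq\emptyset$.
\end{introassumption}

Let $\cK=\C^N$, $N=|\cE|+2|\cI|$, be the space having the ends as an orthonormal basis. Let $\cL_v$ be the span of the ends at $v$ and $P_v$ the orthogonal projection onto it. For $a>0$ let $J_a$ be the operator that interchanges the two ends of each internal edge of length $a$ and annihilates all other ends.

For a function $\psi$ on the graph, $\underline\psi,\underline\psi'\in\cK$ denote its values and inward derivatives at the ends. \emph{Local boundary conditions} for the Laplace operator have the form $A\underline\psi+B\underline\psi'=0$, where $A$ and $B$ preserve every $\cL_v$, the matrix $(A,B)$ has rank $N$, and $AB^\dagger$ is Hermitian \cite{KS1}. The map $(A,B)\mapsto-(A+\ii B)^{-1}(A-\ii B)$ identifies them with the group $\prod_v\mathsf U(\deg(v))$, which carries Haar measure. If $B$ is invertible, the conditions read
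\[
\underline\psi'+H\underline\psi=0,\qquad H=\bigoplus_{v\in V}H_v=H^\dagger .
\]
We then speak of the boundary conditions $H$.

\begin{definition}
The matrix $H$ is \emph{generic} if the entries of the blocks $H_v$ are algebraically independent over $\Q$. It is \emph{real generic} if it is real and the entries of the blocks on and above the diagonal are algebraically independent over $\Q$.
\end{definition}

Generic boundary conditions form a set of full Haar measure, and this set does not depend on the lengths. We write $S_{f,e}(k)$, $e,f\in\cE$, for the entries of the scattering matrix at energy $k^2$. Equalities between them are understood to hold for all $k>0$. By analyticity, a set of $k$ with a positive accumulation point is enough.

\begin{definition}
A vertex $w$ with $\deg(w)\ge2$ is a \emph{bundle vertex} if all edges at $w$ are internal, have the same length, and join $w$ to one and the same other vertex. The \emph{reduction} of $\cG$ is obtained by splitting each bundle vertex $w$ into $\deg(w)$ vertices of degree one. A graph without bundle vertices is \emph{reduced}.
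\end{definition}

\begin{introtheorem}\label{thm:1}
Let $\cG$ and $\cG'$ be metric graphs satisfying Assumption~\ref{ass}, with external edges $e$ and $e'$.

{\rm(i)} If $S_{e,e}=S'_{e',e'}$ for some generic boundary conditions $H$ on $\cG$ and $H'$ on $\cG'$, then there is an isomorphism of the reductions of $\cG$ and $\cG'$ that maps $e$ to $e'$. Suppose in addition that $f_1,\dots,f_l\ne e$ and $f_1',\dots,f_l'\neq e'$ are distinct external edges with $S_{f_j,e}=S'_{f'_j,e'}$ or $S_{e,f_j}=S'_{e',f'_j}$ for each $j$. Then the isomorphism can be chosen to map each $f_j$ to $f'_j$.

{\rm(ii)} Conversely, suppose that the reductions are isomorphic. Then any two sets of local boundary conditions on $\cG$ and $\cG'$ of full Haar measure contain members with the same scattering matrix.
\end{introtheorem}

Note that one reflection amplitude also gives the number of external edges at every vertex. Genericity has to be required on both graphs, since conditions that are local on $\cG$ remain local when vertices of $\cG$ are glued together.

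\begin{introcorollary}
Among the graphs that satisfy Assumption~\ref{ass} and have no parallel edges of equal length, one reflection amplitude determines the metric graph for Haar almost all local boundary conditions.
\end{introcorollary}

This covers all simple graphs with arbitrary lengths. It also confirms the suggestion of \cite{KS}, with the bound $1$ for every graph.

We turn to the boundary conditions. A \emph{gauge transformation} is a unitary operator $\Theta$ on $\cK$ that commutes with all $J_a$ and permutes the spaces $\cL_v$. It acts by $H\mapsto\Theta H\Theta^\dagger$. If $\Theta e=e$, it preserves $S_{e,e}$. We call it \emph{trivial} if it fixes all external edges, and then it preserves $S$. If the lengths are distinct and there are no tadpoles, a trivial gauge transformation just multiplies each internal edge by a phase, as in \cite{KS}.

An \emph{exit} of a set $W\subset V$ is an end at a vertex of $W$ whose edge is external or leads out of $W$. We call $W$ a \emph{branched dead end} if it has exactly one exit and this exit lies at a vertex of degree at least three.

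\begin{introtheorem}\label{thm:2}
Let $\cG$ be a reduced metric graph satisfying Assumption~\ref{ass}, and let $H$ be generic.

{\rm(i)} The local boundary conditions on $\cG$ with the same $S_{e,e}$ as $H$ form finitely many orbits of the group of gauge transformations fixing $e$.

{\rm(ii)} The local boundary conditions on $\cG$ with the same scattering matrix as $H$ form a single orbit of the group of trivial gauge transformations if and only if $\cG$ has no branched dead end.
\end{introtheorem}

Theorem~2 of \cite{KS} asserts a single orbit for rationally independent lengths without any condition on dead ends. By (ii) such a condition is needed. For instance, if $|\cE|=1$, then $H$ and its transpose $H^\tp$ have the same scattering matrix, and they are inequivalent unless $\cG$ is a path. We do not determine the number of orbits in the presence of branched dead ends. Among real boundary conditions the ambiguity disappears.

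\begin{introtheorem}\label{thm:3}
Let $\cG$ and $\cG'$ be reduced metric graphs satisfying Assumption~\ref{ass}, with real generic boundary conditions $H$ and $H'$. If $S_{e,e}=S'_{e',e'}$, then there is an isomorphism of $\cG$ onto $\cG'$ mapping $e$ to $e'$, under which $H$ and $H'$ differ by a gauge transformation fixing $e$.
\end{introtheorem}

\section{Scattering Matrices as Rational Functions}\label{sec:rational}

\subsection{Integer Lengths}
Put $k=\ii\kappa$. Near each end, a solution of $-\psi''=k^2\psi$ has the form $\xi^-\e^{\kappa x}+\xi^+\e^{-\kappa x}$. We collect the coefficients in vectors $\xi^\pm\in\cK$. For the wave coming in along $e$,
\[
\xi^-=T\xi^++e,\qquad A(\xi^-+\xi^+)+\kappa B(\xi^--\xi^+)=0,\qquad T=\sum_a\e^{-\kappa a}J_a .
\]
Hence
\begin{equation}\label{eq:SAB}
S_{f,e}=f^\tp\xi^+=-f^\tp\bigl(A(1+T)-\kappa B(1-T)\bigr)^{-1}(A+\kappa B)e .
\end{equation}
For $(A,B)=(H,1)$ we have $\xi^+=\fS\xi^-$ with $\fS=(\kappa+H)(\kappa-H)^{-1}$. With $C=(1-T)(1+T)^{-1}$ this gives
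\begin{equation}\label{eq:SH}
S_{f,e}=f^\tp(1-\fS T)^{-1}\fS e=2\kappa\,f^\tp(\kappa C-H)^{-1}e-\delta_{f,e}.
\end{equation}

\begin{lemma}\label{lem:integer}
Given two metric graphs, there is an injective map $\rho$ from the set of their edge lengths to the positive integers with the following property. If two scattering amplitudes on these graphs coincide, then the expressions \eqref{eq:SAB} with $T=\sum_az^{\rho(a)}J_a$ coincide as rational functions of independent variables $\kappa$ and $z$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the additive group generated by the lengths. The functions $\e^{-\kappa\ell}$, $\ell\in\Gamma$, are linearly independent over $\C[\kappa]$. After clearing denominators, the coincidence is therefore an identity in the group ring of $\Gamma$ over $\C[\kappa]$. Approximating a basis of $\Gamma$ by rational numbers and multiplying by a common denominator, we get a homomorphism $\rho:\Gamma\to\Z$ that is positive and injective on the lengths. Apply the ring homomorphism $\e^{-\kappa\ell}\mapsto z^{\rho(\ell)}$. The denominators remain nonzero, because at $z=0$ they equal $\det(A-\kappa B)$.
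\end{proof}

Since $\rho$ is injective, it changes neither the isomorphisms nor the gauge transformations. From now on all lengths are positive integers, $T=T(z)=\sum_az^aJ_a$, and $\kappa$, $z$ are independent variables.

\subsection{Generic Points}
Let $\cP=\bigoplus_v\End(\cL_v)$. Let $\cP^s$ and $\cH$ be the subspaces of complex symmetric and of Hermitian matrices. We use elimination of quantifiers over $\C$ and over the reals \cite{BCR}. It shows that a set described by polynomial conditions with algebraic coefficients and by quantifiers is constructible, or semialgebraic in the real case. We call such a set \emph{definable}. A definable set that contains a generic point contains a neighborhood of it. A definable constructible subset of $\cP$ that is Zariski dense contains every generic point. The same holds for $\cP^s$ and real generic points.

A \emph{spectral assignment} $\Lambda$ is a family of disjoint sets $\Lambda_v$ of real numbers, with $|\Lambda_v|=\deg(v)$, whose union is algebraically independent over $\Q$. The spectra of the blocks of a generic or real generic $H$ form a spectral assignment. Let $\cO_v$ be the set of Hermitian matrices on $\cL_v$ with spectrum $\Lambda_v$. Then $\cO(\cG,\Lambda)=\prod_v\cO_v$ is a compact connected real-analytic manifold.

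Generic points are dense in $\cO(\cG,\Lambda)$. Indeed, let $F\ne0$ be a polynomial on $\cH$ with rational coefficients. The families of eigenvalues for which $F$ vanishes on the whole isospectral manifold form a definable set with empty interior, so $\Lambda$ is not among them. Thus the zeros of $F$ form a null set in $\cO(\cG,\Lambda)$, and there are only countably many $F$.

\subsection{Bundle Vertices}

\begin{lemma}\label{lem:reduce}
For each generic $H$ on $\cG$ there are generic boundary conditions on the reduction of $\cG$ with the same scattering matrix. Moreover, part {\rm(ii)} of Theorem~\ref{thm:1} holds.
\end{lemma}

\begin{proof}
For a bundle vertex $w$, let $\mathsf U(\deg(w))$ act simultaneously on the ends at $w$ and on the opposite ends of the same edges. By Assumption~\ref{ass} no two bundle vertices are adjacent. So the product $\mathsf U$ of these groups acts by trivial gauge transformations, and we can use it to diagonalize all the blocks $H_w$. The result is local on the reduction.

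The diagonalizing matrices can be chosen algebraic over the field $F$ generated by the entries of the blocks $H_w$. The eigenvalues of these blocks are algebraically independent. The other blocks undergo an invertible linear change with coefficients algebraic over $F$, so their entries stay algebraically independent over $F$. This proves the first claim.

Let $\cH_0$ be the space $\cH$ of the reduction. The map $\cH_0\times\mathsf U\to\cH$, $(H_0,U)\mapsto UH_0U^\dagger$, is real-analytic and surjective. It is thus a submersion almost everywhere, and preimages of null sets are null. So for almost every $H_0$ some $UH_0U^\dagger$ lies in a prescribed set of full measure. Applying this to both graphs proves the second claim.
\end{proof}

\subsection{Systems}
We need to compare graphs with objects that are not local on any given graph.

\begin{definition}
A \emph{system} $(\cK,T,e,H)$ consists of a Hilbert space $\cK$ of finite dimension $N$, a Hermitian operator $H$, a unit vector $e$, and a polynomial $T(z)=\sum_{a\ge1}z^aJ_a$. The $J_a$ are Hermitian and satisfy $J_a^3=J_a$, $J_aJ_b=0$ for $a\ne b$, and $J_ae=0$. We put $C=(1-T)(1+T)^{-1}$ and
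\[
M=C^{-1}H,\qquad p(\kappa,z)=\det(\kappa-M(z)),\qquad g(\kappa,z)=\langle e,(\kappa-M(z))^{-1}e\rangle .
\]
A \emph{twin} of $H$ is a Hermitian operator $H'$ on $\cK$ that gives the same $p$ and $g$, with the same $T$ and $e$.
\end{definition}

Since $Ce=e$, the reflection amplitude \eqref{eq:SH} equals $R=2\kappa g-1$. Since $M(0)=H$, twins have the same spectrum.

\section{The Spectral Curve}\label{sec:curve}

Fix $(\cK,T,e)$ and an orthonormal basis, containing $e$, in which $T$ is diagonal. Its entries are $0$ or $\pm z^a$. For a graph we take the external edges and the normalized sum and difference of the two ends of each internal edge. This change of basis is real orthogonal, so transposition is unambiguous. In this section $H$ may be any complex matrix.

\subsection{Regular Matrices}
A point $z\in\PP^1$ is \emph{special} if $z=0$, $z=\infty$, or $\det(1-T(z)^2)=0$. Otherwise it is \emph{ordinary}. At a special point with local coordinate $\tau$, the diagonal entry $C_{jj}^{-1}$ has an order $\nu_j\in\{-1,0,1\}$.

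Put $q_H(z)=\det(e,Me,\dots,M^{N-1}e)$. By the Hautus test \cite{Kai}, $q_H(z)=0$ if and only if some left eigenvector of $M(z)$ is orthogonal to $e$. At an ordinary point this means that
\begin{equation}\label{eq:hautus}
y^\tp(\kappa C(z)-H)=0,\qquad y_e=0,\qquad\text{for some $\kappa\in\C$ and $y\ne0$.}
\end{equation}
The Hankel determinant
\[
\Delta=\det\bigl(e^\tp M^{i+j}e\bigr)_{i,j=0}^{N-1}=q_H\,q_{H^\tp}\det C
\]
depends only on $g$. It is nonzero in $\C(z)$ if and only if $p$ is the reduced denominator of $g$ as a function of $\kappa$.

\begin{definition}
The matrix $H$ is \emph{minimal} if $\Delta\not\equiv0$. It is \emph{separated} if at each special point the roots of $p$ are meromorphic germs $\kappa_j=c_j\tau^{\nu_j}(1+O(\tau))$, $1\le j\le N$, with $c_j\neq0$ and with distinct pairs $(\nu_j,c_j)$. It is \emph{regular} if it is minimal and separated and $dp\ne0$ at all zeros of $p$ with $z$ ordinary.
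\end{definition}

For given $T$ these are properties of $p$ and $g$. A separated matrix is invertible and has simple spectrum, as one sees at $z=0$. The vector $e$ plays no role in the definition of separated matrices.

\begin{lemma}\label{lem:sep}
{\rm(i)} The separated matrices form a Zariski open set. On this set, near each special point, $\tau^{-\nu_j}\kappa_j$ and the spectral projection $\Pi_j$ of $M$ for $\kappa_j$ are holomorphic in $(\tau,H)$. The regular matrices form a definable set that is open in the usual topology.

{\rm(ii)} If $H$ is separated and another pair $(T',H')$ gives the same $p$, then $\det(1\pm T)$ divides $\det(1\pm T')$ for each sign.

{\rm(iii)} The number $N$ and the two polynomials $\det(1\pm T)$ determine $(\cK,T,e)$ up to unitary equivalence.
\end{lemma}

\begin{proof}
(i) Fix a special point and $\nu\in\{-1,0,1\}$. Let $F=\{j:\nu_j\le\nu\}$ and $n_\nu=\#\{j:\nu_j=\nu\}$. Divide the rows $j\notin F$ of $c\tau^\nu C-H$ by $\tau^\nu C_{jj}$. The determinant becomes holomorphic in $(\tau,c,H)$. At $\tau=0$ it equals $c^{N-|F|}\pi_\nu(c)$, where $\pi_\nu$ is a polynomial in $c$ and $H$ of degree at most $n_\nu$ in $c$. So $H$ is separated if and only if each $\pi_\nu$ has exactly $n_\nu$ distinct nonzero roots. This condition is Zariski open, and the implicit function theorem gives the claim on $\kappa_j$.

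Next,
\[
\Pi_j=\adj(\kappa_j-M)\Big/\prod_{i\ne j}(\kappa_j-\kappa_i).
\]
The $i$th row of $\kappa_j-M$ has order at least $\min(\nu_i,\nu_j)$. Hence each cofactor has order at least $\sum_{i\neq j}\min(\nu_i,\nu_j)$, which is exactly the order of the denominator. Thus $\Pi_j$ is holomorphic.

In small punctured discs around the special points the roots of $p$ are simple, locally uniformly in $H$. Outside these discs the zero set of $p$ is compact. So regularity is an open condition, and it is clearly definable.

(ii) Let $z_0$ be a zero of $\det(1-T)$ of multiplicity $n$. Then $n$ roots $\kappa_j$ have simple poles at $z_0$ and the others are bounded. So their $n$th elementary symmetric function has a pole of order $n$. It is a sum of minors of $C'^{-1}H'$, and therefore at least $n$ diagonal entries of $C'^{-1}$ have a pole at $z_0$. This proves the claim for $1-T$. For $1+T$ apply the same argument to $H^{-1}C$ and $H'^{-1}C'$.

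(iii) By induction on $a$, the polynomial $\det(1-T^2)=\prod_a(1-z^{2a})^{\rank J_a}$ determines $\rank J_a$. By a second induction, the coefficient of $z^a$ in $\det(1-T)$ then determines $\tr J_a$.
\end{proof}

\subsection{The Divisor}
Let $H$ be regular. The curve $p=0$ over the ordinary points, completed by the $N$ branches $\kappa_j$ over each special point, is a compact Riemann surface $\Sigma$, possibly disconnected. Consider the map
\[
\iota=(z,\kappa C_{11},\dots,\kappa C_{NN}):\ \Sigma\to\PP^1\times(\PP^1)^N .
\]
It is injective. Indeed, over ordinary points the coordinate belonging to $e$ is $\kappa$. On the branch $\kappa_j$ at a special point, the value of $\kappa C_{jj}$ is finite and nonzero and determines $(\nu_j,c_j)$. We identify $\Sigma$ with its image.

Near $P\in\Sigma$ choose holomorphic vectors $y$ and $\phi$ without zeros such that $y^\tp(\kappa C-H)=0$ and $(\kappa C-H)\phi=0$. Then $\chi^\tp=y^\tp H$ is a left eigenvector of $M$ without zeros, and $\chi_e=\kappa y_e$. Define
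\[
D_H(P)=\min\{\ord_Py_e,\ \ord_P\chi_e\}=\ord_Py_e+\min\{0,\ord_P\kappa\}.
\]
By minimality $y_e$ vanishes identically on no component. So $D_H$ is an effective divisor on $\Sigma$. The transpose $H^\tp$ has the same $p$ and $g$, and its divisor is obtained by replacing $y$ with $\phi$.

\begin{proposition}\label{prop:divisor}
Let $H$ and $H'$ be regular.

{\rm(i)} The divisor $D_H+D_{H^\tp}$ depends only on $g$.

{\rm(ii)} As a finite multiset in $\PP^1\times(\PP^1)^N$, the divisor $D_H$ depends continuously on $H$.

{\rm(iii)} If $g=g'$ and $D_H=D_{H'}$, then there is a constant invertible matrix $\Theta$ with
\[
\Theta H=H'\Theta,\qquad\Theta J_a=J_a\Theta,\qquad\Theta e=e,\qquad e^\tp\Theta=e^\tp .
\]
If $H$ and $H'$ are Hermitian, then $\Theta$ is unitary.
\end{proposition}

\begin{proof}
(i) The residue of $g$ with respect to $\kappa$ is the function $\kappa y_e\phi_e/\chi^\tp\phi$ on $\Sigma$. Over special points $\chi^\tp\phi\ne0$, because $\Pi_j=\phi\chi^\tp/\chi^\tp\phi$ is holomorphic. Over ordinary points $\adj(\kappa-M)\neq0$, because $dp\ne0$. So there $\adj(\kappa-M)$ is a unit times $\phi\chi^\tp$, and taking traces shows that $\chi^\tp\phi$ has the same order as $\partial_\kappa p$. Hence $g$ determines $\ord_Py_e+\ord_P\phi_e$ at every $P$.

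(ii) By Lemma~\ref{lem:sep} and the implicit function theorem, the compact surfaces $\Sigma$ have local coordinates that depend holomorphically on $H$, and $\iota$ is jointly continuous. For $\chi^\tp$ we can take a nonzero row of $\adj(\kappa-M)$ or of $\Pi_j$, which is jointly holomorphic. In each chart $D_H$ is the divisor of zeros of $y_e$ or of $\chi_e$. The claim follows from Hurwitz's theorem.

(iii) Define a rational matrix $\Theta(z)$ by $\Theta M^ne=M'^ne$ for $0\le n<N$. As $p=p'$ and $g=g'$, it satisfies $\Theta M=M'\Theta$, $\Theta e=e$, and $e^\tp\Theta=e^\tp$. We show that it has no poles.

Let $\mathsf R$ be the ring of holomorphic germs at $z_0\in\PP^1$. Let $\widehat{\mathsf R}$ be the product of the rings of germs at the points of $\Sigma$ over $z_0$. It is a free $\mathsf R$-module of rank $N$. We claim that $\Phi:\mathsf R^N\to\widehat{\mathsf R}$, $x\mapsto\chi^\tp x$, is an isomorphism. If $z_0$ is special, this holds because the $\Pi_j$ are holomorphic. If $z_0$ is ordinary, then $\widehat{\mathsf R}=\mathsf R[\kappa]/(p)$ since the curve is smooth. The image of $\Phi$ is an ideal, as $\Phi(Mx)=\kappa\Phi(x)$. It lies in no maximal ideal, as $\chi$ has no zeros. So $\Phi$ is surjective, hence bijective. Define $\Phi'$ in the same way for $H'$.

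Now $\chi'^\tp\Theta$ is a left eigenvector of $M$, so it equals $u\chi^\tp$ with $u=\chi'_e/\chi_e$. Since $D_H=D_{H'}$, the function $u$ is a unit of $\widehat{\mathsf R}$. Thus $\Theta=\Phi'^{-1}u\Phi$ is holomorphic and invertible at $z_0$. It follows that $\Theta$ is constant. At $z=0$ we get $\Theta H=H'\Theta$. As $H$ is invertible, $\Theta$ then commutes with $C$, and so with each $J_a$.

For every noncommutative polynomial $w$ in $H$ and the $J_a$, we now have $\Theta w(H)e=w(H')e$ and $e^\tp w(H)e=e^\tp w(H')e$. The vectors $w(H)e$ span $\cK$ by minimality. In the Hermitian case $\Theta$ therefore preserves inner products.
\end{proof}

\subsection{Regularity of Generic Boundary Conditions}
We return to a graph satisfying Assumption~\ref{ass}. For invertible $H\in\cP$, a \emph{null vector} is a vector $\phi\ne0$ with $(\kappa C(z)-H)\phi=0$ for some $\kappa$ and some ordinary $z$. Necessarily $\kappa\ne0$. A \emph{piece} of $\phi$ is the vertex set of a connected component of the subgraph induced on $\{v:P_v\phi\neq0\}$.

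\begin{lemma}\label{lem:null}
{\rm(i)} A null vector vanishes at both ends of each internal edge that leaves one of its pieces.

{\rm(ii)} For each fixed ordinary $z$, the polynomial $H\mapsto q_H(z)$ does not vanish identically on $\cP^s$.

{\rm(iii)} If $H$ is generic, no null vector vanishes at two exits of one of its pieces.
\end{lemma}

\begin{proof}
(i) If $P_v\phi=0$, then $P_vC\phi=0$. The entry of $C$ linking the two ends of an edge of length $a$ is $-2z^a/(1-z^{2a})\neq0$. So $\phi$ vanishes at both ends of every edge at $v$.

(ii), (iii) Let $W$ be a piece and $n=\sum_{v\in W}\deg(v)$. Given $\kappa$, $z$, and the restriction of $\phi$ to $W$, the equations $H_vP_v\phi=\kappa P_vC\phi$, $v\in W$, are $n$ independent affine conditions on $H$. This is true both in $\cP$ and in $\cP^s$, since $P_v\phi\ne0$.

If $\phi_e=0$, then $\phi$ vanishes at an exit of $W$: at $e$ if $W=V$, and by (i) otherwise. For fixed $z$, the number $\kappa$ and the line spanned by the restriction of $\phi$ then depend on at most $1+(n-2)<n$ parameters. Together with \eqref{eq:hautus} this proves (ii). If $\phi$ vanishes at two exits and $z$ is allowed to vary, there are at most $2+(n-3)<n$ parameters. This proves (iii).
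\end{proof}

\begin{proposition}\label{prop:regular}
On every graph, generic and real generic matrices are separated. Under Assumption~\ref{ass} they are regular.
\end{proposition}

\begin{proof}
For the first claim it suffices to find, for each special point, one matrix in $\cP^s$ that is separated there. At $0$ and $\infty$ take $H$ diagonal in the basis of ends, with distinct positive entries. At any other special point $z_0$, let $H$ be a scalar $\lambda_j$ on the ends of the $j$th edge. The roots of $p$ are $\lambda_j$ for an external edge, and $\lambda_j\gamma^{\pm1}$ with $\gamma=(1+z^a)/(1-z^a)$ for an internal edge of length $a$. Since $\gamma(z_0)\ne\pm1$, their leading terms are distinct for suitable $\lambda_j$.

For the second claim it suffices to show that regular matrices are Zariski dense in $\cP^s$. By Lemma~\ref{lem:sep}(i) they are then Zariski dense in $\cP$ as well. Minimality follows from Lemma~\ref{lem:null}(ii). Suppose that for a Zariski dense set of $H\in\cP^s$ the curve has a singular point with $z$ ordinary. On some open set of invertible $H\in\cP^s$ we can then choose such a point $(\kappa(H),z(H))$ holomorphically, with the kernel $\cK_0$ of $\kappa C-H$ of constant dimension.

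Let $\dim\cK_0=1$, with $\cK_0$ spanned by $\phi$. Differentiate the identity $\det(\kappa C-H)=0$ in a direction $X\in\cP^s$. The partial derivatives in $\kappa$ and $z$ vanish, so we get $\phi^\tp X\phi=0$. Taking $X$ diagonal in the basis of ends gives $\phi=0$, a contradiction.

Let $\dim\cK_0\geq2$. Differentiating $(\kappa C-H)\phi=0$ shows that the bilinear form defined on $\cK_0$ by any $X\in\cP^s$ is a linear combination of those defined by $C$ and $\partial_zC$. So these forms span a space of dimension at most two. Hence each $P_v$ has rank at most one on $\cK_0$, and is given there by a linear functional. These functionals have no common kernel, and three pairwise nonproportional functionals have linearly independent squares. Therefore $\dim\cK_0=2$, and the nonzero functionals are multiples of two fixed ones. The dual basis consists of two null vectors supported on disjoint sets of vertices. Let $W$ and $W'$ be pieces of these two vectors.

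Turn the exits of $W$ into external edges, to obtain a connected graph with vertex set $W$. By Lemma~\ref{lem:null}(i) the first vector restricts to a null vector of this graph that vanishes at an external edge $h$. So $z(H)$ is a zero of the determinant $q$ of this graph at $h$. There are finitely many choices of $W$, $W'$, and the exits, so on a smaller open set we may take them fixed. By Lemma~\ref{lem:null}(ii) we may also assume that $q$ does not vanish identically in $z$. Then $z(H)$ depends only on the blocks $H_v$ with $v\in W$. Likewise it depends only on those with $v\in W'$. So it is constant, which contradicts Lemma~\ref{lem:null}(ii).
\end{proof}

\section{Deformation of the Boundary Condition at One Vertex}\label{sec:deform}

\begin{definition}
A class $\cY$ of systems is \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(a)] It is closed under unitary equivalence.
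\item[(b)] For fixed $(\cK,T,e)$, the operators $H$ in $\cY$ form a real algebraic set.
\item[(c)] If a system in $\cY$ is an orthogonal direct sum and $e$ lies in one summand, then this summand belongs to $\cY$.
\end{itemize}
\end{definition}

By compactness, the set of $H$ that have a twin in $\cY$ is closed.

Let $\cG$ satisfy Assumption~\ref{ass} and let $v_0$ be the vertex of $e$. For $H\in\cH$ let $\cF(H)$ be the compact connected manifold obtained by conjugating $H_{v_0}$ with unitary matrices while keeping the other blocks fixed. The aim of this section is the following result.

\begin{proposition}\label{prop:leaf}
Let $\cY$ be admissible and $H$ generic. If all points of $\cF(H)$ near $H$ have twins in $\cY$, then all points of $\cF(H)$ have twins in $\cY$.
\end{proposition}

The proof requires control of the points that can occur in the divisors. Let $\cX$ be the closure in $\PP^1\times(\PP^1)^N$ of the set of points $(z,\kappa C_{11}(z),\dots,\kappa C_{NN}(z))$ with $z$ ordinary and $\kappa\in\C$. It is an irreducible surface. We call $(z,m_1,\dots,m_N)\in\cX$ \emph{hidden} for $H\in\cP$ if there is $y\ne0$ with
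\begin{equation}\label{eq:hidden}
y^\tp e=0,\qquad y^\tp He=0,\qquad(y^\tp H)_j=m_jy_j\quad(1\le j\le N).
\end{equation}
For $m_j=\infty$ the last equation means $y_j=0$. The hidden points form the fibers $\fD(H)$ of a closed subvariety $\fD\subset\cX\times\cP$, to which we give the reduced structure. Two facts follow directly from the definitions and \eqref{eq:hautus}.
\begin{itemize}
\item If $H$ is regular, then $D_H$ is supported in $\fD(H)$.
\item If $\fD(H)$ and $\fD(H^\tp)$ are finite, then $H$ is minimal.
\end{itemize}

For generic $H$ the set $\fD(H)$ is finite. Over ordinary points this follows from $q_H\not\equiv0$. Over special points $\cX$ consists of finitely many curves. A given point of such a curve is not hidden for a scalar matrix $H$ different from all $m_j$, so the curve does not lie in $\fD(H)$ for generic $H$.

Consequently the projective morphism $\fD\to\cP$ is a finite unramified covering, possibly empty, over some nonempty Zariski open set. Let $\Omega$ be the largest such set. Locally over $\Omega$, the set $\fD(H)$ consists of finitely many points depending holomorphically on $H$. The set $\Omega$ is invariant under all automorphisms of the field $\C$, so it is defined over $\Q$. In particular it contains all generic points, and a Hermitian $H$ lies in $\Omega$ if and only if $H^\tp=\overline H$ does.

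\begin{lemma}\label{lem:codim}
For generic $H$, the set $\cF(H)\setminus\Omega$ has real codimension at least two in $\cF(H)$.
\end{lemma}

\begin{proof}
For $G\in\cP$ put $b=Ge-(e^\tp Ge)e\in\cL_{v_0}$, and consider the maps
\begin{equation}\label{eq:feedback}
G\mapsto G+e\,w^\tp+b\,w'^\tp,\qquad w,w'\in\cL_{v_0},\quad w'_e=0 .
\end{equation}
They do not change $b$, so they define an algebraic action of a vector group on $\cP$. If $y^\tp e=y^\tp Ge=0$, then $y^\tp b=0$, and $y^\tp G$ is unchanged. By \eqref{eq:hidden} the action preserves $\fD(G)$, and hence $\Omega$. Since the group is connected, it preserves each irreducible component $Z$ of $\cP\setminus\Omega$.

Suppose that $Z\cap\cH$ has real codimension one in $\cH$. As $\cH$ is a real form of $\cP$, the set $Z\cap\cH$ is then Zariski dense in $Z$. So $Z$ is invariant under $G\mapsto G^\dagger$. By \eqref{eq:feedback} it is invariant under adding $ew^\tp$, and hence also under adding $we^\tp$. We can therefore give $b$ any value orthogonal to $e$, add $bw'^\tp$, and restore $b$, all without leaving $Z$. It follows that $Z$ is invariant under adding any element of $\End(\cL_{v_0})$. Since $H\notin Z$, such a component does not meet $\cF(H)$.

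The other components meet $\cH$ in a definable set of codimension at least two. On the matrices with simple spectrum, the manifolds $\cF(G)$ are the fibers of a semialgebraic submersion. By counting dimensions, the $G$ for which $\cF(G)$ meets this set in codimension at most one form a definable set with empty interior. It does not contain $H$.
\end{proof}

\begin{lemma}\label{lem:continue}
Let $H(t)$, $0\le t\le1$, be a real-analytic path in $\cH\cap\Omega$ with $H(0)$ generic. Let $I$ be the set of $t$ for which $H(t)$ has a twin in $\cY$. Then every accumulation point $t_0$ of $I$ is an interior point of $I$ in $[0,1]$.
\end{lemma}

\begin{proof}
We use the curve selection lemma \cite{Lo}: a point in the closure of a semianalytic set is the initial point of a real-analytic arc that otherwise lies in the set. Since twins are bounded, it gives a real-analytic family $H'(s)$, $0\le s<\varepsilon$, of twins of $H(t(s))$ in $\cY$. After a change of parameter, $t(s)=t_0\pm s^n$ for some $n\ge1$. Extend $H(t)$ and $H'(s)$ holomorphically. The matrices $H'(s)$ and $H(t(s))$ still have the same $p$ and $g$. The nonregular matrices in $\cP$ lie in a proper algebraic subset that does not contain $H(0)$. So both matrices are regular for $0<|s|<\varepsilon$ if $\varepsilon$ is small.

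Near $t_0$, the set $\fD(H(t))\cup\fD(H(t)^\tp)$ consists of holomorphic points $x_1(t),\dots,x_l(t)$, which we may take to be distinct for $t\ne t_0$. By Proposition~\ref{prop:divisor}(i),
\[
D_{H'(s)}=\sum_in_i(s)\,x_i(t(s)).
\]
By Proposition~\ref{prop:divisor}(ii) the integers $n_i(s)$ are constant on the punctured disc. Hence $D_{H'(\zeta s)}=D_{H'(s)}$ whenever $\zeta^n=1$. Let $w$ be any noncommutative polynomial in $H'$ and the $J_a$. By Proposition~\ref{prop:divisor}(iii), the number $e^\tp w(H'(s))e$ is invariant under $s\mapsto\zeta s$. It is therefore a holomorphic function of $t$ near $t_0$.

The matrix $H(t_0)$ is minimal, and hence so is its twin $H'(0)$. Thus the vectors $w(H'(0))e$ span $\cK$. The spectral projections of $T$ are polynomials in the $J_a$. So we can choose $w_1=1,w_2,\dots,w_N$ such that the vectors $w_j(H'(s))e$ form a basis for small $s$, and each of them lies in a fixed eigenspace of $T$. For real $s$ apply the Gram--Schmidt process to this basis. We obtain an orthonormal basis, beginning with $e$, in which $T$ has a diagonal form independent of $s$.

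The matrix of $H'(s)$ in the new basis is a real-analytic function of the numbers $\langle w_ie,w_je\rangle$ and $\langle w_ie,H'w_je\rangle$. These numbers have the form $e^\tp w(H'(s))e$, and the Gram matrix is positive definite at $s=0$. Hence this matrix equals $\widehat H(t(s))$, where $\widehat H(t)$ is Hermitian and real-analytic in a full neighborhood of $t_0$. After a fixed reordering of the basis, $\widehat H(t)$ is a twin of $H(t)$ in $\cY$ for $t$ on one side of $t_0$. This property is expressed by analytic equations in $t$, so it holds on both sides.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leaf}]
By Lemma~\ref{lem:codim} the open set $\cF(H)\cap\Omega$ is connected and dense in $\cF(H)$. Join $H$ to any of its points by a real-analytic path within it. The set of accumulation points of $I$ is closed, contains $0$, and is open by Lemma~\ref{lem:continue}. So $I=[0,1]$. The remaining points of $\cF(H)$ have twins in $\cY$ by closedness.
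\end{proof}

\section{Routes on Graphs}\label{sec:routes}

Let $\cG$ satisfy Assumption~\ref{ass} and let $\Lambda$ be a spectral assignment. A \emph{route} is a sequence of distinct ends $h_0=e,f_0,h_1,f_1,\dots$ such that $h_j$ and $f_j$ lie at the same vertex, while $f_j$ and $h_{j+1}$ are the two ends of an internal edge. It terminates either with some $h_n$, or with some $f_n$ that is an external edge. A route may visit a vertex several times. A \emph{labelling} assigns distinct numbers to the ends of the route, where an end at $v$ receives a number from $\Lambda_v$.

A \emph{chain} of a labelled route is a system of the following form. Its space is the span of the ends of the route, and $T$ is restricted from $\cG$. Its operator $H$ is a direct sum of nondiagonal $2\times2$ blocks on the pairs $\{h_j,f_j\}$, and of a $1\times1$ block if the last end is $h_n$. The eigenvalues of each block are the labels of its ends.

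We say that $\cY$ \emph{covers} $(\cG,e,\Lambda)$ if all points of some nonempty open subset of $\cO(\cG,\Lambda)$ have twins in $\cY$.

\begin{proposition}\label{prop:routes}
If an admissible class $\cY$ covers $(\cG,e,\Lambda)$, then it contains a chain of every labelled route.
\end{proposition}

We need two lemmas. The first discards the parts of a graph that are not connected to $e$.

\begin{lemma}\label{lem:split}
Let $H_1\oplus H_2$ be generic on a disjoint union $\cG_1\sqcup\cG_2$, where $\cG_1$ is connected and contains $e$. If $H_1\oplus H_2$ has a twin $H'$ in $\cY$, then $H_1$ has a twin in $\cY$.
\end{lemma}

\begin{proof}
In obvious notation, $p'=p_1p_2$ and $g'=g_1$. By Proposition~\ref{prop:regular}, $H_1$ is regular, and $H_2$ and $H'$ are separated. So $p_1$ and $p_2$ are coprime over $\C(z)$. Let $\Pi(z)$ be the spectral projection of $M'$ for the roots of $p_1$. It is rational in $z$. It is holomorphic at the special points by Lemma~\ref{lem:sep}(i), and at all ordinary points where $p_1$ and $p_2$ have no common root.

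For small real $z$, the operator $M'$ is self-adjoint for the inner product $\langle\cdot,C\cdot\rangle$, and $g_1$ is the Stieltjes transform of the spectral measure of $e$. Hence $\Pi e=e$ and $e^\tp\Pi=e^\tp$. Let $K$ have the columns $M'^je$ and let $L$ have the rows $e^\tp M'^j$, where $0\le j<N_1=\rank\Pi$. Then $LK$ is the Hankel matrix of $g_1$, and $\Pi=K(LK)^{-1}L$. So $\Pi$ is also holomorphic at all ordinary points where $\Delta_1\neq0$.

An ordinary zero $z_0$ of $\Delta_1$ is algebraic over the field generated by the entries of $H_1$. The resultant of $p_1(\cdot,z_0)$ and $p_2(\cdot,z_0)$ is a polynomial in the entries of $H_2$, and it is nonzero at $H_2=0$. By genericity it does not vanish. Thus $\Pi$ has no poles and is constant.

It follows that $\Pi=\Pi(0)$ is an orthogonal spectral projection of $H'$. It commutes with $M'$ and with the invertible operator $H'$, hence with $T$. So the twin is a direct sum of two parts, with polynomials $p_1$ and $p_2$, and $e$ lies in the first. Write $T=T_1'\oplus T_2'$ accordingly. By Lemma~\ref{lem:sep}(ii), $\det(1\pm T_j)$ divides $\det(1\pm T'_j)$ for $j=1,2$. The products over $j$ are equal, so the factors are equal. By Lemma~\ref{lem:sep}(iii) the first summand is unitarily equivalent to a twin of $H_1$, and it lies in $\cY$ by (c).
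\end{proof}

The second lemma removes the first edge. Fix a length $a$ and a nondiagonal Hermitian matrix $X$ on a space $\cL$ with orthonormal basis $e,f$. The \emph{extension} of a system $(\cK_1,T_1,h,H_1)$ is the system
\[
\bigl(\cL\oplus\cK_1,\ \ T_1+z^a(fh^\dagger+hf^\dagger),\ \ e,\ \ X\oplus H_1\bigr).
\]

\begin{lemma}\label{lem:peel}
Let $X$ be invertible and let $H_1$ be invertible and minimal. Then every twin of the extension of $H_1$ is unitarily equivalent to the extension of a twin of $H_1$.
\end{lemma}

\begin{proof}
Let $H'$ be such a twin. The function $g(\kappa,0)$ shows that $e$ generates a two-dimensional invariant subspace of $H'$, on which $H'$ has the matrix $X$ in an orthonormal basis $e,f'$. So both systems have an invariant subspace of this kind, and the following computation applies to each. We write $f$ for the second basis vector.

Let $P^\perp$ be the projection onto the orthogonal complement of $e$ and $f$, and let $\fS^\perp=P^\perp\fS$. The equations $\xi^+=\fS\xi^-$ and $\xi^-=T\xi^++e$ give $T\xi^+=\xi^+_f\,Tf+T\fS^\perp T\xi^+$. Therefore
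\[
R=\fS_{ee}+\frac{\fS_{ef}\,r\,\fS_{fe}}{1-\fS_{ff}\,r},\qquad r=\sum_{n\ge0}\langle f,(T\fS^\perp)^nTf\rangle ,
\]
where $r$ is a power series in $z$. The entries of $\fS$ shown here depend only on $X$, and $\fS_{ef}\fS_{fe}\ne0$. Hence $r$ is the same for both systems.

For an extension, $r=z^{2a}R_1$, where $R_1=\langle h,\fS h\rangle+O(z)$ is the reflection amplitude of the smaller system. Note that $\fS=1$ at $\kappa=\infty$ and $\fS=-1$ at $\kappa=0$. So the first coefficient of $r$ that depends on $\kappa$ is that of $z^{2a}$, and its values at $\infty$ and $0$ differ by $2$.

Now compute $r$ for the twin. Since $r\neq0$, there is a least $c$ with $J_cf'\ne0$. If $P^\perp J_cf'=0$, then $J_cf'=\pm f'$ and $r=\pm z^c$, which is false. So the first coefficient that depends on $\kappa$ is that of $z^{2c}$. It equals a constant plus $\langle J_cf',\fS^\perp J_cf'\rangle$, and its values at $\infty$ and $0$ differ by $2\|P^\perp J_cf'\|^2$. Thus $c=a$ and $\|P^\perp J_af'\|=1$.

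This shows that $h'=J_af'$ is a unit vector orthogonal to $e$ and $f'$, and that $Tf'=z^ah'$ and $Th'=z^af'$. So the twin is the extension of a system with distinguished vector $h'$. The polynomial $T$ of this system is unitarily equivalent to $T_1$, and its reflection amplitude is $z^{-2a}r=R_1$. It therefore has the same $g$ as $H_1$ and, by minimality, the same $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:routes}]
We use induction on the number $n$ of internal edges of the route, for all graphs and classes at once. We use repeatedly that generic points are dense in isospectral manifolds, and that having a twin in $\cY$ is a closed condition. By Proposition~\ref{prop:leaf} there is a nonempty open set $U\subset\prod_{v\ne v_0}\cO_v$ such that all points of $\cO_{v_0}\times U$ have twins in $\cY$.

Split $v_0$ into two vertices. The first, $x$, carries $e$, and also $f_0$ if the route contains it. We assign to $x$ the labels of these ends. The second vertex, which is omitted if it has no ends, carries the other ends at $v_0$ and the rest of $\Lambda_{v_0}$. The new graph is $\cG_1\sqcup\cG_2$, where $\cG_1$ is the component of $e$. The route lies in $\cG_1$. The isospectral manifold of the new graph lies in $\cO(\cG,\Lambda)$ and meets $\cO_{v_0}\times U$ in a nonempty open set. By Lemma~\ref{lem:split}, $\cY$ covers $\cG_1$.

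If $n=0$, then $\cG_1$ is the single vertex $x$ and $T=0$. A generic boundary condition on it is a chain. Its twins are unitarily equivalent to it, because $e$ is cyclic and has the same spectral measure. So $\cY$ contains a chain.

If $n\geq1$, let $a$ be the length of the edge with ends $f_0$ and $h_1$. Let $\cG_3$ be obtained from $\cG_1$ by deleting $x$ and $e$ and making $h_1$ an external edge. It satisfies Assumption~\ref{ass}. Since $\cY$ covers $\cG_1$, we can fix a nondiagonal block $X$ at $x$ such that $X\oplus H_3$ has a twin in $\cY$ for an open set of $H_3$ in the isospectral manifold of $\cG_3$. Let $\cY_3$ be the class of systems whose extension by $X$ and $a$ lies in $\cY$. It is admissible, and by Lemma~\ref{lem:peel} it covers $\cG_3$ with distinguished edge $h_1$. By induction it contains a chain of the labelled route $h_1,f_1,\dots$. The extension of this chain is the required chain in $\cY$.
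\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

For a graph $\cG$ put $n_a(u,v)=\rank P_vJ_aP_u$. This is the number of edges of length $a$ joining $u$ and $v$, with tadpoles counted twice. Given a spectral assignment $\Lambda$, let $\cY(\cG,\Lambda)$ be the class of all systems with the following properties. The spectrum of $H$ lies in $\bigcup_v\Lambda_v$, and the spectral projections $E_v$ of $H$ for the sets $\Lambda_v$ satisfy
\begin{equation}\label{eq:class}
\rank E_vJ_aE_u\le n_a(u,v),\qquad[E_v,\,J_aE_uJ_a]=0\qquad\text{for all }a,u,v .
\end{equation}
The $E_v$ are fixed polynomials in $H$, so this class is admissible. It contains $\cO(\cG,\Lambda)$, where $E_v=P_v$.

\begin{lemma}\label{lem:compare}
Let $\cG$ and $\cG'$ be reduced and satisfy Assumption~\ref{ass}. Let $\Lambda$ and $\Lambda'$ be spectral assignments with the same union, which agree at the vertices $v_0$ and $v_0'$ of $e$ and $e'$. Suppose that every labelled route in $\cG$ has a chain in $\cY(\cG',\Lambda')$, and that every labelled route in $\cG'$ has a chain in $\cY(\cG,\Lambda)$. Then there is an isomorphism $v\mapsto v'$ of $\cG$ onto $\cG'$ with $\Lambda_v=\Lambda'_{v'}$ that maps $e$ to $e'$.
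\end{lemma}

\begin{proof}
Say that $u$ and $u'$ are \emph{matched} if $\Lambda_u=\Lambda'_{u'}$. In that case, in any chain of a route in $\cG$, the spectral projection $E'_{u'}$ is the coordinate projection onto the ends at $u$.

\emph{Step 1: all vertices are matched.} Let $W\ni v_0$ be a connected set of matched vertices whose partners also form a connected set $W'$. We start with $W=\{v_0\}$. If $W\ne V$, choose an edge joining some $u\in W$ to some $v\notin W$. Let $a$ be its length and $h$ its end at $v$. Fix $\alpha\in\Lambda_v$ and define $v'\notin W'$ by $\alpha\in\Lambda'_{v'}$.

Consider a route that follows a simple path in $W$ from $v_0$ to $u$, traverses the chosen edge, and stops at $h$. Give $h$ the label $\alpha$. In its chain $E'_{v'}J_aE'_{u'}\ne0$. By \eqref{eq:class}, $u'$ and $v'$ are adjacent in $\cG'$.

Suppose that $\beta\in\Lambda_v$ and $\beta\ne\alpha$. Then $\deg(v)\ge2$. Since $v$ is not a bundle vertex, there is an end $f$ at $v$ that does not belong to an edge of length $a$ joining $v$ to $u$. Prolong the route by $f$, with the label $\beta$. If $f$ belongs to an internal edge, add the opposite end too. In a chain of this route, $J_aE'_{u'}J_a$ fixes $h$ and annihilates $f$. If $\beta\notin\Lambda'_{v'}$, then on the span of $h$ and $f$ the operator $E'_{v'}$ projects onto an eigenvector of a nondiagonal block. The two operators then fail to commute, contrary to \eqref{eq:class}.

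Hence $\Lambda_v\subset\Lambda'_{v'}$. As $v'$ is adjacent to $W'$, the same argument with the graphs interchanged gives $\Lambda'_{v'}\subset\Lambda_v$. So we may add $v$ to $W$ and $v'$ to $W'$. Eventually $W=V$. Since the two assignments have the same union, $W'$ is then the whole vertex set of $\cG'$.

\emph{Step 2: the edges.} Fix $a$ and vertices $u$ and $v$, possibly equal. Take a route that follows a path with the fewest edges from $v_0$ to $\{u,v\}$, and then traverses in succession all edges of length $a$ joining $u$ and $v$. In its chain $\rank E'_{v'}J_aE'_{u'}=n_a(u,v)$. So $n_a(u,v)\le n'_a(u',v')$, and by symmetry equality holds. Finally $\deg(v)=|\Lambda_v|=\deg(v')$, so the numbers of external edges at $v$ and $v'$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:reduce} it remains to prove (i) for reduced graphs. By Lemma~\ref{lem:integer} we have $g=g'$. By Proposition~\ref{prop:regular} both $H$ and $H'$ are regular, so $p=p'$. By Lemma~\ref{lem:sep}(ii) and (iii), the graphs have the same number of external edges and the same lengths, counted with multiplicity. We may thus identify their ends in such a way that $T=T'$ and $e=e'$. Then $H'$ is a twin of $H$.

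Let $\Lambda$ and $\Lambda'$ be the spectral assignments of $H$ and $H'$. They have the same union. A generic block $H_{v_0}$ has no eigenvector orthogonal to $e$, so $\Lambda_{v_0}$ is the set of poles of $g(\kappa,0)$. Thus $\Lambda_{v_0}=\Lambda'_{v'_0}$.

Consider the set of all $G\in\cH$ with simple spectrum that have a twin $G'$ with the following properties: $G'$ is local on $\cG'$, and for each $j$ its $j$th smallest eigenvalue belongs to the same vertex as that of $H'$. This set is definable and contains the generic point $H$. So it contains a neighborhood of $H$. For $G\in\cO(\cG,\Lambda)$ in this neighborhood, $G'$ lies in $\cO(\cG',\Lambda')$. Hence $\cY(\cG',\Lambda')$ covers $(\cG,e,\Lambda)$. The same holds with the graphs interchanged. Proposition~\ref{prop:routes} and Lemma~\ref{lem:compare} now give an isomorphism with
\begin{equation}\label{eq:matched}
\Lambda_v=\Lambda'_{v'}\qquad\text{for all }v\in V .
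\end{equation}

It remains to locate an external edge $f\neq e$ from $S_{f,e}$; the case of $S_{e,f}$ follows by transposition. Let $w$ be the vertex of $f$ and $d$ its distance from $v_0$. By \eqref{eq:SH}, $S_{f,e}=O(z^d)$. The coefficient of $z^d$ is a sum, over the shortest paths from $v_0$ to $w$, of products of entries of $\fS$ at the vertices of the path. So its poles lie in $\Lambda_w$ or in the sets $\Lambda_v$ of vertices at distance less than $d$.

This coefficient does have a pole in the spectrum of $H_w$. To see this, take a matrix in $\cO(\cG,\Lambda)$ that has as a direct summand a chain running from $e$ to $f$ along one shortest path. The coefficient is then a product of nonzero factors of the form $c\kappa/((\kappa-\alpha)(\kappa-\beta))$, where $\alpha$ and $\beta$ are the labels of a block. So it has a pole in $\Lambda_w$. The property persists in a neighborhood in $\cP$ and is definable, so it holds for every generic $H$.

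Thus $d$ is the order of $S_{f,e}$ in $z$, and $w$ is the only vertex at distance $d$ for which $\Lambda_w$ contains a pole of the leading coefficient. By \eqref{eq:matched}, each $f_j$ and $f_j'$ lie at corresponding vertices. We can therefore choose the isomorphism to map $f_j$ to $f'_j$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:2} and~\ref{thm:3}}\label{sec:proof2}

We begin with a fact about the special points.

\begin{lemma}\label{lem:special}
If $H$ is generic, then $D_H(P)=D_{H^\tp}(P)$ at every point $P$ over a special point.
\end{lemma}

\begin{proof}
Fix the special point. The pairs $(H,P)$, where $H\in\cP$ is separated and $P$ is one of the branches $\kappa_j$, form a finite unramified covering of a smooth connected variety. The involution $(H,P)\mapsto(H^\tp,P)$ acts on this covering. Each component contains a pair with $H$ symmetric, which is a fixed point. So the involution preserves each component.

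The Taylor coefficients of $\Pi_j$ in $\tau$ are regular functions on the covering, defined over the algebraic numbers. The order of vanishing of $\Pi_je$ is $\ord_P\chi_e$, and it determines $D_H(P)$. So on each component $D_H(P)$ takes the same value at all pairs with $H$ generic. Since $H^\tp$ is generic too, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
(i) Let $(A,B)$ be local boundary conditions with the same $S_{e,e}$ as $H$. By \eqref{eq:SAB}, the denominator of this amplitude has degree at most $\rank B$ in $\kappa$. On the other hand, $2\kappa g-1$ has the reduced denominator $p$, of degree $N$. So $B$ is invertible, and $H'=B^{-1}A$ is a twin of $H$.

By Proposition~\ref{prop:divisor}(i) we have $0\le D_{H'}\le D_H+D_{H^\tp}$, which leaves finitely many divisors. There are also finitely many ways to distribute the simple eigenvalues among the vertices. Suppose that two local twins have the same divisor and the same distribution. Then the unitary operator from Proposition~\ref{prop:divisor}(iii) preserves each $\cL_v$. So it is a gauge transformation fixing $e$.

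(ii) \emph{Sufficiency.} Assume that there is no branched dead end. We claim that no null vector of $H$ or $H^\tp$ vanishes at all external edges. By Lemma~\ref{lem:null}(i) such a vector $\phi$ would vanish at all exits of a piece $W$. By Lemma~\ref{lem:null}(iii) there is only one exit $h$, and by assumption its vertex $v$ has degree at most two. Both $\phi_h$ and $(C\phi)_h$ vanish, and the off-diagonal entries of $H_v$ are nonzero. The equation at $h$ then gives $P_v\phi=0$, which contradicts $v\in W$.

It follows that over ordinary points
\[
D_H(P)=\max_{f\in\cE}\ord_P(y_e/y_f),
\]
where any $f$ with $y_f\equiv0$ is omitted. By \eqref{eq:SH}, the quotient $y_f/y_e$ is the quotient of the residues of $S_{e,f}$ and $S_{e,e}$. So $S$ determines $D_H$ over ordinary points. By Lemma~\ref{lem:special} and Proposition~\ref{prop:divisor}(i), it also determines $D_H$ over special points.

Now let $H'$ be generic with the same scattering matrix. Then $D_{H'}=D_H$, and we obtain a unitary $\Theta$ from Proposition~\ref{prop:divisor}(iii). By \eqref{eq:matched}, $H$ and $H'$ partition their common spectrum in the same way, so $\Theta$ permutes the spaces $\cL_v$. For $f\in\cE$ and all $n$ we have $f^\tp M^ne=f^\tp M'^ne=f^\tp\Theta M^ne$. By minimality $\Theta f=f$. So $\Theta$ is a trivial gauge transformation.

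Finally, consider arbitrary local boundary conditions with the same scattering matrix. By the proof of (i) they are given by some $H'\in\cH$ with $p'=p$. Let $\pi$ be the polynomial map on $\cH$ that lists the real and imaginary parts of the coefficients of the denominator and of all numerators in \eqref{eq:SAB}. Then $\pi(H')=\pi(H)$. Let $r$ be the maximal rank of $d\pi$. The field $F=\Q(\pi(H))$ has transcendence degree $r$. The points where $d\pi$ has smaller rank are mapped onto a definable set of dimension less than $r$, which cannot contain $\pi(H)$. So near $H'$ the fiber of $\pi$ is a manifold of dimension $\dim\cH-r$, semialgebraic over $F$. Its points of transcendence degree $\dim\cH-r$ over $F$ are dense in it, and they are generic. By the previous paragraph they lie in the orbit of $H$. This orbit is compact, so it contains $H'$.

\emph{Necessity.} Let $W$ be a branched dead end with exit $h$ at the vertex $v$. Let $\widetilde H$ be obtained from $H$ by transposing the blocks at the vertices of $W$. If $h$ is external, then $W=V$ and $\cE=\{h\}$, so the scattering matrix is unchanged. Otherwise eliminate the ends at $W$ from $\kappa C-H$. The Schur complement involves these blocks only through the diagonal entry at $h$ of the inverse of the compression of $\kappa C-H$ to the ends at $W$. This entry is invariant under transposition. So in both cases $\widetilde H$ has the same scattering matrix as $H$.

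Suppose that $\widetilde H=\Theta H\Theta^\dagger$ for a trivial gauge transformation $\Theta$. The blocks have disjoint spectra, so $\Theta$ preserves every $\cL_u$. Put $J=\sum_aJ_a$. Then $\Theta h\in\C h$, because either $h$ is external or $h$ spans the range of $P_vJP_u$ for some $u\notin W$. Let $Q$ be the projection onto $\cL_v\ominus\C h$, which has rank at least two. Put $K=QJQ$ if there is a tadpole at $v$, and $K=QJHJQ$ otherwise. The number
\[
\omega(H)=\langle b,QH_vQKb\rangle,\qquad b=QH_vh,
\]
is unchanged by $\Theta$. It involves only blocks in $W$, so $\omega(\widetilde H)=\overline{\omega(H)}$. Hence $\omega(H)$ is real.

But $K$ does not depend on $H_v$, and for suitable $H$ it is not scalar on the range of $Q$. Choose a unit vector $b$ there that is not an eigenvector of $K$. Choose a Hermitian $QH_vQ$ that maps $b$ to $\ii(Kb-\langle b,Kb\rangle b)$. Then $\omega$ is not real. So $\operatorname{Im}\omega$ is a nonzero polynomial with rational coefficients on $\cH$, and it cannot vanish at a generic point. This is a contradiction.
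\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
As in the proof of Theorem~\ref{thm:1}, we may assume that $H'$ is a twin of $H$, and we have $\Lambda_{v_0}=\Lambda'_{v_0'}$. Both matrices are regular and symmetric, so Proposition~\ref{prop:divisor}(i) gives $2D_H=2D_{H'}$. Hence the two systems are equivalent by a unitary operator $\Theta$. In particular $H$ lies in $\cY(\cG',\Lambda')$.

If the eigenvalues are indexed in increasing order, the relations \eqref{eq:class} become a definable condition on $H$. So they hold for all real matrices in $\cO(\cG,\Lambda)$ near $H$. The real matrices in $\cO(\cG,\Lambda)$ form a connected real-analytic manifold, and therefore all of them lie in $\cY(\cG',\Lambda')$. For each labelled route, one of them has a chain of that route as a direct summand. By (c) this chain lies in $\cY(\cG',\Lambda')$. The same holds with the graphs interchanged.

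Lemma~\ref{lem:compare} gives an isomorphism with $\Lambda_v=\Lambda'_{v'}$. Then $\Theta$ maps $\cL_v$ onto $\cL'_{v'}$. Once the graphs are identified by this isomorphism, $\Theta$ is a gauge transformation fixing $e$.
\end{proof}

\end{document}
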